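\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{M}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tO}{\widetilde{\mathrm{O}}{}^+}
\newcommand{\ee}{\mathbf{e}}
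\newcommand{\fz}{\mathfrak{z}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{\large\bf Minimal models of modular diagonal quotient surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modular diagonal quotient surface $Z_{N,r}$ parametrizes pairs of
elliptic curves with an isomorphism of determinant $r$ between their
$N$-torsion subgroups. We determine its minimal model for every $(N,r)$
for which it is not rational. This settles the minimality conjecture for
these surfaces.
\end{abstract}

\noindent
2020 Mathematics Subject Classification: 14G35, 14J29, 11F50, 11F55

\section{Introduction}

Exceptional curves on modular surfaces tend to be modular themselves.
On the Hilbert modular surface of a real quadratic field,
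Hirzebruch, Van de Ven and Zagier found such curves among the modular curves
of very small norm, and they conjectured that these account for the whole
passage to the minimal model if the surface is not rational \cite{HV,HZ}.
The same question arises for the surfaces $Z_{N,r}$ of square discriminant
$N^2$, which were studied by Hermann \cite{Hermann} and by Kani and Schanz
\cite{KS}. We answer it here for all $N$ and $r$.

\begin{thm}[Theorem~\ref{thm:minimal}]\label{thm:main}
Suppose that $Z_{N,r}$ is not rational. Its minimal model is obtained from
its minimal resolution $\tZ_{N,r}$ by contracting first the triangle curves,
then the $(-2)$-curves over $j_1=j_2=1728$ that meet a triangle curve,
and finally the $(-3)$-curves over $j_1=j_2=0$ that meet a component of $F_1$.
\end{thm}

The terms have the following meaning. For $r\in(\bbZ/N)^\times$, the complex
surface $Z_{N,r}$ is a quotient of $X(N)\times X(N)$. It compactifies the
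moduli space of triples $(E_1,E_2,\phi)$, where $E_1,E_2$ are elliptic curves
with invariants $j_1,j_2$ and $\phi:E_1[N]\to E_2[N]$ is an isomorphism that
raises the Weil pairing to the power $r$.
The \emph{triangle curves} are the components of the loci on which
\begin{itemize}
\item[(A)] $\phi$ is a multiple of the map induced by a cyclic isogeny of
degree $n\le4$ (this locus is the Hirzebruch--Zagier divisor $F_n$);
\item[(B)] $N$ is even, $E_1=E_2$, and $\phi$ is scalar modulo $N/2$ but not
modulo $N$;
\item[(C)] $E_1=E_2$, and $\phi$ has the matrix
$\smat{\lambda}{N/d}{0}{\lambda}$ in some basis, where $d\in\{3,4\}$
divides $N$.
\end{itemize}
Each of them is uniformized by a triangle group.

The interest of curves on $Z_{N,r}$ comes from the Frey--Mazur conjecture,
since they are families of $N$-congruent elliptic curves.
The Kodaira dimension of $\tZ_{N,r}$ is known \cite{Hermann,KS}, and so are
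its Chern numbers \cite{KS}. The plurigenera, however, depend on the minimal
model. The conjecture that this model is reached by blowing down the known
curves goes back to Hermann. He proved it for $N\equiv7\bmod8$ and $r=-1$,
and Kani and Schanz verified it for $N\le13$ (see \cite{Kani}).\footnote{These
historical attributions are made from recollection of \cite{Kani}.
No proof below depends on them.}
The theorem of Bakker and Tsimerman \cite{BT} controls rational curves on
$Z_{N,r}$ when $N$ is a prime beyond an ineffective bound.
Recently Frengley \cite{Frengley} stated the minimality as a conjecture for
sufficiently large $N$ prime to $6$. For $N$ prime to $6$ only type (A)
occurs, and Theorem~\ref{thm:main} proves the conjecture with no lower bound
other than non-rationality. It also covers all other $N$, and it yields every
plurigenus of the surfaces of general type (Corollary~\ref{cor:count}).

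The proof has two parts. In the first we construct, on every non-rational
$\tZ_{N,r}$, a holomorphic $2$-form that vanishes only along modular curves,
boundary curves and resolution curves (Theorem~\ref{thm:canonical}).
To look for such a form is the classical strategy in the real quadratic case
\cite[Chapter VII]{vdG}. Our forms are restrictions of Borcherds products
\cite{Borcherds} of weight $2$ on $\mathrm{O}(6,2)$. These products are due to
Scheithauer (see \cite{Scheithauer,DW}). Gritsenko--Wang \cite{GW} and
Dittmann--Wang \cite{DW} identified them with additive lifts of the theta
blocks of Gritsenko, Skoruppa and Zagier \cite{GSZ}. For the theta block of the
root system $A_4$, the construction succeeds as soon as there are five distinct
residues $x_1,\dots,x_5$ modulo $N$ with
\begin{align}
\frac12\sum_{i<j}(x_i-x_j)^2\equiv-r\pmod N .
\end{align}
A second root system takes care of the cases that $A_4$ misses.

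In the second part we compute the canonical degree of the modular curves of
genus zero that can occur. The zeros of the Borcherds products are orthogonal
to very short vectors. This bounds the size of the modular curves in terms of
$N$, and the bound is strong enough to keep them away from the triangle curves.
As a result no class number estimates and no machine computations are needed.

Two neighboring questions are not addressed here. One is the minimal model of
the quotient of $Z_{N,r}$ by the exchange of $E_1$ and $E_2$, on which
\cite{Frengley} makes a companion conjecture. The other is the canonical model,
for which one has to find all $(-2)$-curves.

Section~\ref{sec:basic} describes $\tZ_{N,r}$ and its modular curves.
Section~\ref{sec:forms} constructs the canonical forms, and
section~\ref{sec:curves} treats modular curves of genus zero.
The main theorem is proved in section~\ref{sec:model}.
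Appendix~\ref{app:funct} fixes the notation for Jacobi forms.

\section{Basic properties of the surfaces}\label{sec:basic}

\subsection{Definitions}

We write $\Gamma=\SL_2(\bbZ)$, $U=\smat1101$, $\ee(x)=e^{2\pi ix}$ and
$\bbH^*=\bbH\cup\bbP^1(\bbQ)$, where $\bbH$ is the upper half-plane.
Let $G_r$ be the set of matrices $\phi=(\phi_{ij})\in\Mat(\bbZ/N)$ of
determinant $r$.

\begin{dfn}
The surface $Z=Z_{N,r}$ is the quotient of $\bbH^*\times\bbH^*\times G_r$ by
the action of $\Gamma\times\Gamma$ given by
\begin{align}\label{eq:action}
(\gamma_1,\gamma_2)(\tau_1,\tau_2,\phi)
=(\gamma_1\tau_1,\gamma_2\tau_2,\gamma_2\phi\gamma_1^{-1}).
\end{align}
Its \emph{interior} is the image of $\bbH\times\bbH\times G_r$.
Its minimal resolution is $\tZ$, with canonical class $K$.
\end{dfn}

For any fixed $\phi\in G_r$ we have
$Z=\Gamma_\phi\backslash(\bbH^*\times\bbH^*)$, where
\begin{align}
\Gamma_\phi=\{(\gamma_1,\gamma_2)\in\Gamma\times\Gamma\mid
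\phi\gamma_1\equiv\gamma_2\phi\bmod N\}.
\end{align}
This group contains $\Gamma(N)\times\Gamma(N)$ and projects onto both factors.
Multiplication of $\phi$ by a unit $\lambda$ identifies $Z_{N,r}$ with
$Z_{N,\lambda^2r}$, so we list pairs $(N,r)$ with $r$ taken up to squares.
The map $(\tau_1,\tau_2,\phi)\mapsto(\tau_2,\tau_1,\adj\phi)$, with $\adj$ the
adjugate, induces an involution $\sigma$ of $\tZ$.

\begin{dfn}
The pair $(N,r)$ is \emph{admissible} if $N\ge9$, or if $6\le N\le8$ and $r$ is
not a square modulo $N$.
\end{dfn}

We use only the following part of the classification.

\begin{thm}[{\cite{Hermann}, \cite[Theorem 4]{KS}}]\label{thm:KS}
The surface $Z_{N,r}$ is non-rational if and only if $(N,r)$ is admissible.
The surface $\tZ_{10,1}$ has Kodaira dimension one.
\end{thm}

From now on $(N,r)$ is admissible. In particular,
\emph{if $r$ is a square, then $N\ge9$}.

\subsection{Resolution and canonical class}

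This subsection recalls the geometry of $\tZ$ from \cite{Hermann,KS} in toric
language.

If $(\gamma_1,\gamma_2)\in\Gamma_\phi$ fixes a point of $\bbH^*\times\bbH^*$,
the two traces lie in $[-2,2]$ and are congruent modulo $N\ge6$, so they are
equal. Hence the interior has only finitely many singular points, of type
$\frac12(1,1)$ over $j_1=j_2=1728$ and of type $\frac13(1,1)$ or $\frac13(1,2)$
over $j_1=j_2=0$, and $\bbH\times\bbH\to Z$ is unramified elsewhere.
A point of type $\frac1e(1,1)$ is resolved by one $(-e)$-curve.
We let $E$ be the sum of the $(-3)$-curves over the interior.

All remaining singularities are images of points $(\infty,\infty,\phi)$.
The stabilizer of such a point consists of the elements
$\pm(U^{v_1},U^{v_2})$ with $\phi_{21}v_1\equiv\phi_{21}v_2\equiv0$ and
$\phi_{11}v_1\equiv\phi_{22}v_2$ modulo $N$. These vectors $v$ form the lattice
\begin{align}\label{eq:lattice}
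\Lambda_\phi=k\Lambda(m,q),\qquad
\Lambda(m,q)=\{v\in\bbZ^2\mid v_2\equiv qv_1\bmod m\},
\end{align}
where $m=\gcd(\phi_{21},N)$, $k=N/m$ and $q\equiv\phi_{11}/\phi_{22}\bmod m$.
Note that $qr\equiv\phi_{11}^2\bmod m$.
Near this point $Z$ is the toric surface of the lattice $\Lambda_\phi$ and the
positive quadrant. Its minimal resolution has one curve $D_v$ for each lattice
point $v$ on the compact part of the boundary of the convex hull of the nonzero
points of $\Lambda_\phi$ in the quadrant. The function $\ee(\tau_i)$ vanishes to
order $v_i$ along $D_v$.

The end points $(N,0)$ and $(0,N)$ give the irreducible curves
$C_1=\{\tau_1=\infty\}$ and $C_2=\{\tau_2=\infty\}$.
Every other $D_v$ is a smooth rational curve, and $D_v^2=-b$ if the two
neighbors of $v$ add up to $bv$. The \emph{boundary} $B$ is the reduced sum of
$C_1$, $C_2$ and all these curves. Let $J_i$ be the class of a fiber of
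$j_i:\tZ\to\bbP^1$. The divisor of
$\eta(\tau_1)^{24}\eta(\tau_2)^{24}(d\tau_1\wedge d\tau_2)^{\otimes6}$ gives
Hermann's formula
\begin{align}\label{eq:K}
6K\sim J_1+J_2-6B-2E .
\end{align}

\subsection{Modular curves}

Next we attach numerical data to modular curves and express their canonical
degree in these terms.

\begin{dfn}
Let $M\in\Mat(\bbZ)$ be primitive of determinant $n>0$ and let $\phi\in G_r$.
The \emph{modular curve} $T=T(M,\phi)\subset\tZ$ is the strict transform of the
closure of the image of the graph $\{(\tau,M\tau,\phi)\mid\tau\in\bbH\}$.
We call $n$ its \emph{degree}. We let $N_T$ be the largest divisor of $N$
modulo which $\phi^{-1}M$ is scalar. The curve $T$ is \emph{small} if
$5n<N_T^2$.
\end{dfn}

The curve determines the pair $(\pm M,\phi)$ up to the action of
$\Gamma\times\Gamma$, so $n$ and $N_T$ are well defined.
We have $M\equiv\lambda\phi\bmod N_T$, and $\lambda$ is a unit because $M$ is
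primitive. Thus
\begin{align}\label{eq:nsquare}
nr\ \text{is the square of a unit modulo}\ N_T .
\end{align}

In the rest of this subsection we assume $N_T\ge3$, as is the case for small
curves. The group $\Gamma_M=\Gamma\cap M^{-1}\Gamma M$ is conjugate to
$\Gamma_0(n)$. An element of $\Gamma_\phi$ that preserves the graph has the form
$(\gamma,\pm M\gamma M^{-1})$, and reduction modulo $N_T$ excludes the minus
sign. The normalization of $T$ is therefore $\Gamma_T\backslash\bbH^*$, where
\begin{align}
\Gamma_T=\{\gamma\in\Gamma_M\mid(\gamma,M\gamma M^{-1})\in\Gamma_\phi\}.
\end{align}
It covers $X_0(n)$ with degree $\delta=[\Gamma_M:\Gamma_T]$.
Put $\mu=[\Gamma:\Gamma_T]$. Let $e_2,e_3,e_\infty$ be the numbers of elliptic
points of order $2$, of elliptic points of order $3$ and of cusps of
$\Gamma_T$, and put $s=e_2+e_3+e_\infty$.

In disc coordinates centered at a point of $\bbH\times\bbH$, the graphs through
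that point are lines through the origin. At a point of type $\frac1e(1,1)$ the
stabilizer acts by scalars and preserves each line. Hence the branches of $T$
through such points correspond to the elliptic points of order $e$ of
$\Gamma_T$. Each of them meets the $(-e)$-curve transversally, and different
graphs meet it at different points.

To study a cusp of $\Gamma_T$ we move it to $(\infty,\infty)$, so that
$M=\smat{n_1}{c}{0}{n_2}$ with $n_1,n_2>0$, and we use the notation
\eqref{eq:lattice}. Let $w^0$ and $w$ be the primitive vectors of $\bbZ^2$ and of
$\Lambda_\phi$ on the ray through $(n_2,n_1)$. We call $w$ the
\emph{width vector} and write
\begin{align}
w=\epsilon w^0=ku .
\end{align}
Then $w_1$ is the width of the cusp, $\epsilon$ is its ramification index over
$X_0(n)$, and $u$ is primitive in $\Lambda(m,q)$.

The branch of $T$ lies in a coset of the one-parameter subgroup defined by $w$.
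If $w=\alpha v+\alpha'v'$ with adjacent curves $D_v,D_{v'}$ and integers
$\alpha,\alpha'\ge0$, it meets $B$ with multiplicity $\ell=\alpha+\alpha'$.
If $\ell\ge2$, it passes through a node of $B$. If $\ell=1$, it meets $D_w$
transversally at a smooth point of $B$. That point determines the coset, so
\begin{align}\label{eq:apart}
\text{a branch with $\ell=1$ meets no other branch of a modular curve on $B$.}
\end{align}

\begin{lem}\label{lem:cusp}
At every cusp of $T$ the following hold.
\begin{enumerate}
\item[$(1)$] $N_T$ divides $m$, and $\epsilon/k$ is an integer dividing $m/N_T$.
\item[$(2)$] If $\ell\ge2$, then $\max(u_1,u_2)\ge m$ or
$u_1u_2-u_1-u_2\ge m$.
\item[$(3)$] $\Gamma_T$ is conjugate in $\SL_2(\bbR)$ to a subgroup of
$\Gamma_0(u_1u_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) From $M\equiv\lambda\phi$ we get $\phi_{21}\equiv0$ and $q\equiv n_1/n_2$
modulo $N_T$. Hence $N_T\mid m$ and $(m/N_T)w^0\in\Lambda(m,q)$.

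(2) The vector $u$ is a sum of $\ell$ nonzero vectors of $\Lambda(m,q)$ in the
quadrant. If $u_1,u_2<m$, no summand lies on an axis, so each summand $v$
satisfies $1\le v_i\le u_i-1$. It is not proportional to the primitive vector
$u$. Therefore
\begin{align}\label{eq:det}
m\le|u_1v_2-u_2v_1|\le u_1u_2-u_1-u_2 .
\end{align}

(3) After translating $\tau_2$ by an integer, $\phi$ is diagonal modulo $m$.
For $(\gamma_1,\gamma_2)\in\Gamma_\phi$ with
$\gamma_i=\smat{a_i}{b_i}{c_i}{d_i}$ we then have
\begin{align}\label{eq:three}
(c_2,c_1)\in\Lambda(m,q),\qquad a_1\equiv a_2\bmod m,\qquad
(b_1,b_2)\in\Lambda(m,q).
\end{align}
Complete $u$ to a basis $u,v$ of $\Lambda(m,q)$. The graph is
$\{zu+yv\mid z\in\bbH\}$ for a rational number $y$, say with denominator $g$.
If $\gamma_1\in\Gamma_T$ and $\gamma_2=M\gamma_1M^{-1}$, there is one matrix
$\smat{a}{b}{u_1u_2c}{d}\in\SL_2(\bbQ)$ whose conjugate by
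$\smat{u_i}{yv_i}{0}{1}$ is $\gamma_i$ for $i=1,2$. Multiplying out gives
\begin{gather*}
(c_2,c_1)=cu,\qquad a_1=a+cyv_1u_2,\qquad a_2=a+cyv_2u_1,\qquad
d_1=d-cyv_1u_2,\\
(b_1,b_2)\in(b+cy^2v_1v_2)\,u+\bbQ v .
\end{gather*}
The first condition in \eqref{eq:three} gives $c\in\bbZ$.
Since $v_1u_2-v_2u_1=\pm m$, the second gives $g\mid c$, and so $a,d\in\bbZ$.
The third then gives $gb\in\bbZ$.
Thus $\smat{a}{gb}{u_1u_2c/g}{d}$ lies in $\Gamma_0(u_1u_2)$.
\end{proof}

The curve $X_0(n)$ has genus zero exactly for $n$ in
\begin{align}
\cN=\{1,2,\dots,10,12,13,16,18,25\}.
\end{align}
So if $T$ has geometric genus zero, then $n$ and all the products $u_1u_2$
belong to $\cN$. Let $s(n)$ be the value of $s$ for $\Gamma_0(n)$. It is $3$ for
$n\le4$, it is $4$ for $5\le n\le9$, it is $6$ for $n=10,12,13,16$, and it is $8$
for $n=18,25$.

\begin{lem}\label{lem:KT}
If $T$ has geometric genus zero, then, with sums over the cusps of $T$,
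\begin{align}
K\cdot T&=s-4-\sum(\ell-1),\label{eq:KT1}\\
K\cdot T&\ge\delta\,(s(n)-4)-\sum(\ell-\epsilon).\label{eq:KT2}
\end{align}
\end{lem}

\begin{proof}
We have $J_1\cdot T=J_2\cdot T=\mu$ and $E\cdot T=e_3$, so \eqref{eq:K} gives
$K\cdot T=(\mu-e_3)/3-\sum\ell$. The genus formula
\begin{align}\label{eq:genus}
\mu/6=-2+e_2/2+2e_3/3+e_\infty
\end{align}
turns this into \eqref{eq:KT1}. Let $\mu^0,e_3^0,e_\infty^0$ be the invariants
of $\Gamma_0(n)$. Then $\mu=\delta\mu^0$, $e_3\le\delta e_3^0$ and
$\sum\epsilon=\delta e_\infty^0$. Since $(\mu^0-e_3^0)/3-e_\infty^0=s(n)-4$ by
\eqref{eq:genus} for $\Gamma_0(n)$, we obtain \eqref{eq:KT2}.
\end{proof}

\section{Theta blocks and canonical forms}\label{sec:forms}

\subsection{Two Borcherds products of weight two}

Here we state the results on automorphic products that we take from the
literature.

Let $\Sigma$ be the root system $A_4$ or $A_1\oplus C_3$. We view its ten
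positive roots as the following linear forms in $\fz=(a,b,c,d)$:
\begin{align*}
A_4:&\quad a,\ b,\ c,\ d,\ a+b,\ b+c,\ c+d,\ a+b+c,\ b+c+d,\ a+b+c+d,\\
A_1\oplus C_3:&\quad a,\ b,\ c,\ d,\ b+c,\ c+d,\ 2c+d,\ b+c+d,\ b+2c+d,\ 2b+2c+d.
\end{align*}
Put $Q(\fz)=\frac12\sum_{\alpha>0}\alpha(\fz)^2$ and
$L=\{x\in\bbZ^4\mid Q(x)\in\bbZ\}$. The theta block
\begin{align}
\Theta(\tau,\fz)=\eta(\tau)^{-6}\prod_{\alpha>0}\vartheta(\tau,\alpha(\fz))
\end{align}
is a holomorphic Jacobi form of weight $2$ and index $L$ \cite{GSZ}.
It is divisible by $\ee(\tau)$.

The even lattice $\cL=\Mat(\bbZ)\oplus L$ with the form
$Q(X,\fz)=\det X+Q(\fz)$ has signature $(6,2)$. We write $(\cdot,\cdot)$ for the
bilinear form with $(y,y)=2Q(y)$. The Hermitian domain of $\cL$ consists of the
lines spanned by the isotropic vectors
\begin{align}
\cZ(\tau,\fz,\omega)=
\left(\begin{pmatrix}\omega&Q(\fz)-\tau\omega\\1&-\tau\end{pmatrix},\fz\right),
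\qquad \tau,\omega\in\bbH,\quad
\mathrm{Im}\,\tau\,\mathrm{Im}\,\omega>Q(\mathrm{Im}\,\fz).
\end{align}
Let $\tO(\cL)$ be the group of isometries of $\cL$ that preserve this domain and
act trivially on $\cL^\vee/\cL$. Consider the Gritsenko lift
\begin{align}\label{eq:lift}
\Phi(\tau,\fz,\omega)=\sum_{j\ge1}\bigl(\Theta|T_-(j)\bigr)(\tau,\fz)\,\ee(j\omega).
\end{align}
We extend it to the cone over the domain as a homogeneous function of
degree $-2$.

\begin{thm}[{\cite[Theorem 3.9]{GW}, \cite[Theorem 5.1 and Section 6]{DW}}]
\label{thm:product}
The function $\Phi$ is holomorphic and $\tO(\cL)$-invariant.
Its divisor is a reduced sum of divisors $\xi^\perp$, where $\xi\in\cL^\vee$ is
primitive, $Q(\xi)>0$, and the reflection in $\xi$ preserves $\cL$.
For $\Sigma=A_4$ all these vectors satisfy $Q(\xi)=1/5$.
\end{thm}

For $\Sigma=A_1\oplus C_3$ it follows that $Q(\xi)\le1/2$. Indeed, reflecting a
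vector $y\in\cL$ with $(y,\xi)=1$ shows that $\xi/Q(\xi)\in\cL$, so $1/Q(\xi)$ is
an integer. If $Q(\xi)=1$, the reflection lies in $\tO(\cL)$, and $\Phi$ cannot
have a simple zero along $\xi^\perp$.

\subsection{Restriction to the surfaces}

The next proposition converts $\Phi$ into a $2$-form on $\tZ$.

\begin{prop}\label{prop:restrict}
Let $x\in L$ satisfy $Q(x)\equiv-r\bmod N$ and $\alpha(x)\not\equiv0\bmod N$ for
all positive roots $\alpha$. Put $t=Q(x)$ and
\begin{align}
f(\tau_1,\tau_2)=\Phi\Bigl(N\tau_1,\ \tau_1x,\ \frac{t\tau_1+\tau_2}{N}\Bigr).
\end{align}
Then $f\,d\tau_1\wedge d\tau_2$ defines a nonzero holomorphic $2$-form on $\tZ$.
Every component of its divisor is a boundary curve, a resolution curve or a
modular curve $T$. These curves $T$ are small if $\Sigma=A_4$, and they satisfy
$2n\le N_T^2$ if $\Sigma=A_1\oplus C_3$.
\end{prop}

\begin{proof}
\emph{Modularity.} Take the integral matrix $\phi=\smat{-t}{0}{0}{1}$ and put
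\begin{align}
S=\{X\in\Mat(\bbZ)\mid(\phi,X)\equiv0\bmod N\},\qquad
S^\vee=\Mat(\bbZ)+\bbZ\,\phi/N .
\end{align}
An element $g=(\gamma_1,\gamma_2)\in\Gamma_\phi$ acts on $S$ by the isometry
$X\mapsto\gamma_2X\gamma_1^{-1}$. It acts trivially on $S^\vee/S$. To see this,
write $g\phi=\phi+NY$. Comparing determinants gives $(\phi,Y)=-N\det Y$, so
$Y\in S$. Moreover $(\phi,gX-X)=(g^{-1}\phi-\phi,X)\equiv0\bmod N$ for all
$X\in\Mat(\bbZ)$.

The map
\begin{align}
\iota\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\left(\begin{pmatrix}(a-td)/N&b\\c&Nd\end{pmatrix},\,-d\cdot x\right)
\end{align}
embeds $S$ isometrically in $\cL$, with positive definite orthogonal complement.
Extend $g$ by the identity on that complement. The orthogonal projection of
$\cL^\vee$ lies in $S^\vee$, so $(g-1)\cL^\vee\subset\iota(S)\subset\cL$.
The matrix $X(\tau_1,\tau_2)=\smat{\tau_2}{-\tau_1\tau_2}{1}{-\tau_1}$ satisfies
\begin{align*}
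\iota X(\tau_1,\tau_2)&=\cZ\bigl(N\tau_1,\tau_1x,(t\tau_1+\tau_2)/N\bigr),\\
gX(\tau_1,\tau_2)&=(c_1\tau_1+d_1)(c_2\tau_2+d_2)\,
X(\gamma_1\tau_1,\gamma_2\tau_2).
\end{align*}
Hence the extension of $g$ lies in $\tO(\cL)$, and
$f\,d\tau_1\wedge d\tau_2$ is $\Gamma_\phi$-invariant.

\emph{Nonvanishing.} The coefficient of $\ee(\tau_2/N)$ in $f$ is
$\Theta(N\tau_1,\tau_1x)\,\ee(t\tau_1/N)$. It is nonzero, because
$\vartheta(N\tau_1,a\tau_1)$ with $a\in\bbZ$ vanishes only for $N\mid a$.

\emph{Cusps.} By \eqref{eq:lift}, $f$ is divisible by $\ee(\tau_2/N)$.
A term $\ee(h\tau+(l,\fz)+j\omega)$ of $\Phi$ has $Q(l)\le hj$. The exponent of
$\ee(\tau_1/N)$ in its restriction is
\begin{align}
N^2h+N(l,x)+tj=\frac{N^2\,(hj-Q(l))+Q(Nl+jx)}{j}\ \ge\ 0 .
\end{align}
Suppose that it is zero. Then $l=-jx/N$ and $N^2h=tj$. As $t$ is prime to $N$,
we have $(h,l,j)=h_0(t,-Nx,N^2)$ with $h_0=\gcd(h,j)$. In formula
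\eqref{eq:hecke} for the coefficient of this term, every summand therefore
involves a coefficient $c(Q(y),y)$ of $\Theta$ with $y\in L$, and this equals
$c(0,0)=0$. So $f$ is also divisible by $\ee(\tau_1/N)$.

The group $\Gamma_\phi$ is transitive on the cusps of each factor. Thus
$f\,d\tau_1\wedge d\tau_2$ is an invariant holomorphic form on
$X(N)\times X(N)$. Such a form descends to a holomorphic form on any resolution
of the finite quotient.

\emph{Zeros.} Let $f(\tau_1,\tau_2)=0$. Then $\iota X(\tau_1,\tau_2)$ lies on a
component $\xi^\perp$ of the divisor of $\Phi$. The projection $\xi'\in S^\vee$
of $\xi$ is nonzero since $f\ne0$, and $\det\xi'\le Q(\xi)$.
Write $N\xi'=aM$ with $a\in\bbZ_{>0}$ and $M$ primitive. The equation
$(M,X(\tau_1,\tau_2))=0$ says $\tau_2=M\tau_1$. So $n=\det M>0$ and the point
lies on $T=T(M,\phi)$. Since $a\phi^{-1}M$ is scalar modulo $N$, we have
$N_T\ge N/a$, and hence
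\begin{align}
n/N_T^2\le a^2n/N^2=\det\xi'\le Q(\xi).
\end{align}
Finally, $5n=N_T^2$ is impossible because $n$ is prime to $N_T$.
\end{proof}

\subsection{Choice of the theta block}

It remains to find the vector $x$. Reduction of $\phi$ gives a finite map
$Z_{N,r}\to Z_{N',r}$ for each $N'\mid N$, so it is enough to consider the
following pairs.

\begin{dfn}
An admissible pair $(N,r)$ is \emph{basic} if $(N',r)$ is admissible for no
proper divisor $N'$ of $N$. The five basic pairs
\begin{align}
(10,1),\quad(15,1),\quad(15,11),\quad(25,1),\quad(35,1)
\end{align}
are called \emph{special}.
\end{dfn}

\begin{table}[t]
\begin{align*}
\begin{array}{|c|c|c|c|l|}
\hline
\Sigma&x&Q(x)&\max\alpha(x)&(N,r)\\ \hline
A_4&(1,1,1,1)&25&4&(6,5),\ (7,3),\ (8,7),\ (9,2),\ (11,2)\\
&(1,1,1,2)&37&5&(8,3),\ (10,3),\ (15,2),\ (25,2)\\
&(1,1,2,1)&43&5&(8,5),\ (11,1)\\
&(1,1,1,3)&53&6&(9,1),\ (12,7),\ (15,7)\\
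&(1,3,1,2)&83&7&(12,1),\ (14,1),\ (21,1),\ (35,2),\ (49,1)\\
&(1,2,2,3)&103&8&(16,1),\ (21,2)\\ \hline
A_1\oplus C_3&(2,2,1,1)&61&7&(10,1),\ (15,11),\ (25,1),\ (35,1)\\
&(6,1,1,2)&74&6&(15,1)\\ \hline
\end{array}
\end{align*}
\caption{Theta blocks for the basic pairs, except those with $N$ a prime
$\ge13$.}
\label{tab:blocks}
\end{table}

\begin{lem}\label{lem:vector}
Let $(N,r)$ be basic. After multiplying $r$ by a square, there is a vector $x$ as
in Proposition~\ref{prop:restrict}. If the pair is not special, one can take
$\Sigma=A_4$.
\end{lem}

\begin{proof}
First let $N=p\ge13$ be prime and $\Sigma=A_4$. The lattice $L$ is
$A_4^\vee(5)$, of determinant $125$, and each root, as a vector of $L^\vee$, has
$Q(\alpha)=1/5$. Hence $Q$ is nondegenerate on $L/pL$ and on each of the ten
hyperplanes $\alpha=0$. The equation $Q(x)=-r$ has at least $p^3-p$ solutions in
$L/pL$, and at most $p^2+p$ on each hyperplane. Since $p^3-p>10(p^2+p)$, some
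solution avoids all the hyperplanes.

All proper divisors of $N$ are at most $8$. So the other possible values of $N$
are $6,7,8,9,10,11,12,14,15,16,21,25,35,49$. Table~\ref{tab:blocks} lists every
basic pair with such an $N$. In each row $-Q(x)$ lies in the square class of $r$,
and $0<\alpha(x)<N$ for all positive roots.
\end{proof}

Preimages of modular curves under $Z_{N,r}\to Z_{N',r}$ are unions of modular
curves. Pulling back the form of Proposition~\ref{prop:restrict} from a basic
pair, we obtain:

\begin{thm}\label{thm:canonical}
For every admissible $(N,r)$, the surface $\tZ_{N,r}$ has an effective canonical
divisor whose components are boundary curves, resolution curves and modular
curves.
\end{thm}

Because $K$ is effective, an irreducible curve of negative canonical degree on
$\tZ$ is a $(-1)$-curve, and two such curves are disjoint.

\section{Modular curves of genus zero}\label{sec:curves}

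\subsection{Triangle curves}

In this subsection the curves of Theorem~\ref{thm:main} are shown to be
exceptional and are characterized by the condition $s=3$.

\begin{dfn}
A modular curve $F$ is a \emph{triangle curve} of type
\begin{itemize}
\item[(A)] if $N_F=N$ and its degree is at most $4$;
\item[(B)] if $N_F=N/2$ and its degree is $1$;
\item[(C)] if $F=T(1,\phi)$ with $\phi=\smat{\lambda}{\pm N/d}{0}{\lambda}$,
where $d\in\{3,4\}$ divides $N$.
\end{itemize}
The curves of type (A) and degree $n$ are the components of $F_n$.
\end{dfn}

In type (C) the class $r$ is a square, so $N\ge9$ and $N_F=N/d\ge3$. It follows
that all triangle curves are small.

In types (B) and (C) we take $M=1$ and write $\phi=\lambda+N_Fh$. Then $\Gamma_F$
consists of the matrices that commute with $h$ modulo $N/N_F$. In type (C) this
is $\Gamma_0(d)$. In type (B) it is conjugate to $\Gamma_0(2)$ if $\tr h$ is even.
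If $\tr h$ is odd, it is the subgroup $\Gamma^2$ of index two or the group
$\Gamma(2)$, according as $\det h$ is odd or even.
This gives Table~\ref{tab:triangle}.

\begin{table}[t]
\begin{align*}
\begin{array}{|c|cc|c|c|l|c|}
\hline
\text{type}&n&N/N_F&\Gamma_F&\text{signature}&\text{width vectors}&
\text{mult.}\\ \hline
\mathrm{A}&1&1&\Gamma&(2,3,\infty)&(1,1)&4\\
&2&1&\Gamma_0(2)&(2,\infty,\infty)&(1,2),(2,1)&2\\
&3&1&\Gamma_0(3)&(3,\infty,\infty)&(1,3),(3,1)&1\\
&4&1&\Gamma_0(4)&(\infty,\infty,\infty)&(1,4),(1,1),(4,1)&1\\ \hline
\mathrm{B}&1&2&\Gamma_0(2)&(2,\infty,\infty)&(1,1),(2,2)&2\\
&1&2&\Gamma^2&(3,3,\infty)&(2,2)&1\\
&1&2&\Gamma(2)&(\infty,\infty,\infty)&(2,2),(2,2),(2,2)&1\\ \hline
\mathrm{C}&1&3&\Gamma_0(3)&(3,\infty,\infty)&(1,1),(3,3)&1\\
&1&4&\Gamma_0(4)&(\infty,\infty,\infty)&(1,1),(1,1),(4,4)&1\\ \hline
\end{array}
\end{align*}
\caption{The triangle curves. The last column is the multiplicity in the divisor
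$R$ of \eqref{eq:R}.}
\label{tab:triangle}
\end{table}

Every triangle curve has genus zero and $s=3$, so $K\cdot F\le-1$ by
\eqref{eq:KT1}. Hence \emph{it is a $(-1)$-curve, and $\ell=1$ at all its cusps}.

\begin{lem}\label{lem:triangle}
A modular curve $T$ of genus zero with $N_T\ge3$ and $s\le3$ is a triangle curve.
\end{lem}

\begin{proof}
By \eqref{eq:genus} we have $s=3$ and $\mu\le2e_\infty\le6$.
If $N_T=N$, then $\Gamma_T=\Gamma_M$, so $n\le4$. Assume $N_T<N$, take
$M=\smat n001$ and put $V=\smat10n1$. With all congruences taken modulo $N$,
\begin{align}\label{eq:UV}
\begin{aligned}
U^j\in\Gamma_T&\iff j\phi_{21}\equiv j(\phi_{11}-n\phi_{22})\equiv0,\\
V^j\in\Gamma_T&\iff j\phi_{12}\equiv j(\phi_{11}-n\phi_{22})\equiv0.
\end{aligned}
\end{align}
Since $N_T<N$, the group $\Gamma_T$ does not contain both $U$ and $V$. So
$\delta\ge2$.

If $n>1$, this forces $n=\delta=2$ and $e_\infty=3$. The double cover of $X_0(2)$
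is then unramified over one cusp, so $\Gamma_T$ contains $U^2$, $V^2$ and one of
$U,V$. By \eqref{eq:UV} we get $r\equiv2\phi_{22}^2$, so $N$ is odd. But then
\eqref{eq:UV} shows that $U$ and $V$ both lie in $\Gamma_T$, a contradiction.

Let $n=1$. As $\mu\le2e_\infty$, either all cusps have width two or some cusp has
width one. In the first case \eqref{eq:UV} with $j=2$ gives $N_T=N/2$. In the
second case we may assume $U\in\Gamma_T$. Then
$\phi=\smat{\lambda}{\beta}{0}{\lambda}$, where $\beta$ has additive order
$d=N/N_T$, and $\Gamma_T$ consists of the elements of $\Gamma_0(d)$ whose diagonal
entries are congruent modulo $d$. Its index exceeds $6$ for $d\ge5$. Hence $T$ is
of type (B) or (C).
\end{proof}

\subsection{Intersections with small curves}

We now show that small curves stay away from the triangle curves, and we use this
to define the contraction.

\begin{lem}\label{lem:meet}
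Let $T=T(M,\phi)$ be small and let $F=T(M',\phi)$ be a triangle curve. Suppose that
$M\ne\pm M'$ and that $M\tau=M'\tau$ for some $\tau\in\bbH$. Then $F$ is of type
$(\mathrm B)$ or $(\mathrm C)$, the point $\tau$ is an elliptic point of order $3$
of $\Gamma_F$, and $T$ is not a triangle curve.
\end{lem}

\begin{proof}
Let $n,n'$ be the degrees, and put $g=\gcd(N_T,N_F)$ and $e=N_T/g$.
The matrix $A=\adj(M')M$ is not scalar, fixes $\tau$, and is scalar modulo $g$.
Write $A=a+g\theta$ with $a\in\bbZ$, and put $\Delta=4\det\theta-(\tr\theta)^2$.
Then $\Delta>0$, $\Delta\equiv0,3\bmod4$, and
\begin{align}\label{eq:disc}
g^2\Delta=4nn'-(\tr A)^2 .
\end{align}
Since $T$ is small, it follows that
\begin{align}\label{eq:discbound}
3\le\Delta<\tfrac45\,n'e^2 .
\end{align}

If $F$ is of type (A), then $e=1$, so $n'=4$ and $\Delta=3$. Then $N$ is odd, and
\eqref{eq:disc} gives $(\tr A)^2\equiv5\bmod8$, which is impossible.

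So we may take $M'=1$ and $\phi=\lambda'+N_Fh$. The number $e$ divides $d=N/N_F$,
it is prime to $N_F/g$, and $e>1$ by \eqref{eq:discbound}. From
$A=M\equiv\lambda\phi\bmod ge$ we see that
\begin{align}\label{eq:theta}
\theta\equiv(\text{scalar})+(\text{unit})\cdot h\pmod e .
\end{align}
In type (C) we may take $h=\pm\smat0100$. Then $e$ divides $\theta_{21}$ and
$\theta_{11}-\theta_{22}$, while
$-\Delta=(\theta_{11}-\theta_{22})^2+4\theta_{12}\theta_{21}$.
For $d=4$ this gives $e^2\mid\Delta$, contrary to \eqref{eq:discbound}.
For $d=3$ it gives $3\mid\Delta$, so $\Delta=3$. For $d=2$, the bound
\eqref{eq:discbound} gives $\Delta=3$ directly. After adding a scalar, $\theta$
therefore has trace and determinant $1$. By \eqref{eq:theta} it commutes with $h$
modulo $e=d$. Thus $\theta$ is an element of $\Gamma_F$ of order $6$ that fixes
$\tau$.

If $T$ were a triangle curve, then by symmetry $n=1$ and $N/N_T\in\{2,3\}$.
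Now \eqref{eq:disc} forces $g=1$. But $g\ge N/6$, so $N=6$. Then $N_T=N_F=3$ and
$g=3$, a contradiction.
\end{proof}

In particular at most one graph belonging to a triangle curve passes through any
point of $\bbH\times\bbH\times G_r$. The stabilizer of the point preserves that
graph. So triangle curves avoid the singularities of type $\frac13(1,2)$ in the
interior, and each resolution curve over the interior meets their union at most
once.

For a triangle curve $F$, let $E_F$ and $E'_F$ be the $(-2)$-curve and the
$(-3)$-curve through its elliptic points, in the cases where they appear below.
Put
\begin{align}\label{eq:R}
R=\sum_FR_F,\qquad
R_F=\begin{cases}
4F+2E_F+E'_F&\text{for signature }(2,3,\infty),\\
2F+E_F&\text{for signature }(2,\infty,\infty),\\
F&\text{otherwise.}
\end{cases}
\end{align}
The $R_F$ have disjoint supports, and each can be blown down to a smooth point in
the order $F$, $E_F$, $E'_F$. We denote the resulting morphism by
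$\pi:\tZ\to Z^\circ$. Since $K-R$ is orthogonal to all components of $R$, we have
\begin{align}
P:=\pi^*K_{Z^\circ}=K-R .
\end{align}

\begin{cor}\label{cor:RT}
If $T$ is small and is not a triangle curve, then $R\cdot T=0$.
\end{cor}

\begin{proof}
By \eqref{eq:apart}, $T$ does not meet $R$ on the boundary. By
Lemma~\ref{lem:meet}, the images of $T$ and of a triangle curve $F$ can meet in the
interior of $Z$ only at a point of type $\frac13(1,1)$, and then $F$ is not of type
(A). The $(-3)$-curve over this point is not part of $R$, and $T$ and $F$ meet it
at different points.
\end{proof}

\subsection{Canonical degree}

The two propositions of this subsection show that no other modular curve in our
canonical divisors becomes exceptional on $Z^\circ$. The pair $(10,1)$ is
postponed to section~\ref{sec:model}.

\begin{prop}\label{prop:small}
If $T$ is a small modular curve of genus zero and is not a triangle curve, then
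$P\cdot T\ge0$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:RT} we must show that $K\cdot T\ge0$. Call a cusp
\emph{bad} if $\ell\ge2$. If there is no bad cusp, the claim follows from
\eqref{eq:KT1} and Lemma~\ref{lem:triangle}.

At a bad cusp put $\nu=u_1u_2$, and assume for the notation that $u_1\le u_2$.
By Lemma~\ref{lem:cusp} (3) and (1),
\begin{align}\label{eq:nu}
\nu\in\cN,\qquad 5\nu\le5n\,(m/N_T)^2<m^2 .
\end{align}
Lemma~\ref{lem:cusp} (2) leaves two possibilities.

(i) Suppose $u_2\ge m$. Then $u_2>5u_1$ by \eqref{eq:nu}, and $\nu\in\cN$ forces
$u_1=1$. So $u=w^0$, and $n\in\cN$ is a square multiple of $u_2\ge6$, whence
$n=u_2$. As $n\equiv q^{\pm1}$ is a unit modulo $m$, we obtain
\begin{align}\label{eq:casei}
u=(1,n),\qquad\epsilon=k,\qquad\sqrt{5n}<m<n,\qquad n\ge7,\qquad
\ell=1+\lfloor n/m\rfloor .
\end{align}

(ii) Suppose $u_2<m\le\nu-u_1-u_2$. Then $\sqrt{5\nu}<\nu-2\sqrt\nu$, so $\nu$ is
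$18$ or $25$. For $\nu=18$ we would have $m\le9$, contrary to \eqref{eq:nu}. Hence
$u=(5,5)$ and $m\le15$. Since $5N_T\mid m$ by Lemma~\ref{lem:cusp} (1), we get
$m=15$, $N_T=3$ and $n=1$. By \eqref{eq:det} the only possible summands of $u$ are
$(1,4)$ and $(4,1)$. Thus $q=4$ and $\ell=2$.

The two cases involve different values of $n$, so all bad cusps of $T$ are of the
same kind.

In case (i) they lie over the cusps $0$ and $\infty$ of $X_0(n)$, so there are at
most $2\delta$ of them. By \eqref{eq:casei} we have $\ell=2$ for $n\le18$ and
$\ell\le3$ for $n=25$. For $n\ge10$ the claim now follows from \eqref{eq:KT2}.
For $n\le9$ it follows from \eqref{eq:KT2} provided that $k\ge2$ at every bad cusp.
If $k=1$, then $N=m$, and $(N,n)$ is one of $(6,7),(7,8),(7,9),(8,9)$. In each case
$n$, and with it $q$ and $r$, is a square modulo $N$. This contradicts
admissibility.

In case (ii) we have $N=15k$, and $\mu\ge30$ by Lemma~\ref{lem:cusp} (3).
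We claim that there are at most $\mu/10$ bad cusps. For $k\ge2$ this holds because
each has width $5k$. For $k=1$ take $M=1$. Since $q=4$, the matrix $\phi$ has two
distinct eigenvalues in $\bbF_5$, and $\Gamma_T$ is the preimage of a split Cartan
subgroup of $\SL_2(\bbF_5)$. It has exactly two cusps with $m=15$, one for each
eigenline, and the claim follows. By \eqref{eq:KT1} and \eqref{eq:genus},
$K\cdot T\ge\mu/6-2-\mu/10\ge0$.
\end{proof}

\begin{prop}\label{prop:special}
Let $(N,r)$ be special with $N\in\{15,25,35\}$. If $T$ is a modular curve of genus
zero with $2n\le N_T^2\le5n$, then $P\cdot T\ge0$.
\end{prop}

\begin{proof}
Here $r$ is a square modulo $5$, and also modulo $7$ if $N=35$.
From $n\in\cN$ and \eqref{eq:nsquare} we find that $(N_T,n)$ is one of
\begin{align}
(3,2),\quad(3,4),\quad(5,6),\quad(5,9),\quad(7,16),\quad(7,18).
\end{align}
In all cases $p=N/N_T$ is prime.

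Suppose $p\ge5$. Then $n$ is prime to $N$. Write $\phi^{-1}M=\lambda+N_Th$.
The group $\Gamma_T$ is the centralizer of $h\bmod p$ in $\Gamma_M$. So the
monodromy of $T$ over $X_0(n)$ is the action on the $\SL_2(\bbF_p)$-orbit of $h$,
which has $\delta$ elements. A nontrivial unipotent element has $\delta/p$ cycles
on this orbit if $h$ is semisimple. Otherwise $\delta=(p^2-1)/2$ and there are
$p-1$ cycles. Each cusp of $X_0(n)$ therefore contributes at least $2\delta/3$ to
the total ramification. That total is $2\delta-2$, so $X_0(n)$ has at most two
cusps.

This leaves $n=2$, $N=15$. Then $\det(\phi^{-1}M)=2/r$ is not a square modulo $5$,
so $h$ is semisimple. The elliptic generator of $\Gamma_M$ commutes modulo $5$ with
at most two conjugates of $h$. The total ramification is thus at least
$8\delta/5+(\delta-2)/2>2\delta-2$, again a contradiction.

Hence $p=3$, $N=15$, $N_T=5$ and $n\in\{6,9\}$. Up to order, $w^0$ is one of
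$(1,6)$, $(2,3)$, $(1,9)$, $(1,1)$. At a cusp with $k=3$ we have $m=5$, $u=w^0$ and
$\ell\le2<\epsilon$. At a cusp with $k=1$ we have $m=15$ and $u\in\{w^0,3w^0\}$.
There $u_1u_2\in\cN$ gives $u_1u_2\le9$, so $\ell=1$ by Lemma~\ref{lem:cusp} (2).
Thus $K\cdot T\ge0$ by \eqref{eq:KT2}.

Every triangle curve on this surface has $5\mid N_F$ and degree $n'\in\{1,4\}$.
If its image met that of $T$ in the interior, \eqref{eq:disc} would show that
$4nn'-25\Delta$ is a square for some $\Delta\ge3$. But
$4nn'\in\{24,36,96,144\}$, and none of $21,69,44,19$ is a square. Together with
\eqref{eq:apart} this gives $R\cdot T=0$.
\end{proof}

\section{Minimal model}\label{sec:model}

\subsection{Boundary and resolution curves}

The remaining components of our canonical divisors are handled by the following
lemma.

\begin{lem}\label{lem:boundary}
We have $P\cdot D\ge0$ for every boundary curve and every resolution curve $D$.
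\end{lem}

\begin{proof}
Let $D$ lie over the interior. If $D$ is a component of $R$, then $P\cdot D=0$.
Otherwise $D$ is either a $(-2)$-curve disjoint from $R$, or a $(-3)$-curve with
$R\cdot D\le1=K\cdot D$.

The curves $C_1,C_2$ are disjoint from $R$. They are exchanged by $\sigma$, and they
meet at the points $(\infty,\infty,\phi)$ with $m=1$. So they are not
$(-1)$-curves, and $P\cdot C_i=K\cdot C_i\ge0$.

Finally let $D=D_v$ with $D^2=-b$. We must show $R\cdot D\le b-2$. The number
$R\cdot D$ counts the branches of triangle curves with width vector $v$ at the given
point $(\infty,\infty,\phi)$, with the multiplicities of Table~\ref{tab:triangle}.
We may assume that there is such a branch. Up to $\sigma$ there are four cases.

\emph{Case $v=(1,n)$, $n=2,3,4$.}
Here $\Lambda_\phi=\Lambda(N,n)$ and $b=\lceil N/n\rceil$. The condition
$\smat nc01\equiv\lambda\phi$ determines $c$ modulo $N$, so there is one branch.
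As $n$ is prime to $N$, we have $N\ge7$. For $n=4$ the class $r$ is a square, so
$N\ge9$. Hence $b-2$ is at least $2,1,1$ for $n=2,3,4$, as required.

\emph{Case $v=(1,1)$.}
Here $b=N$, and we may take $\phi$ scalar, so $N\ge9$. The branches of degree one
are $M=U^c$ with $c=0$ (multiplicity $4$), $c=N/2$ (multiplicity $2$) and
$c=\pm N/3,\pm N/4$ (multiplicity $1$ each), whenever $c$ is an integer.
For odd $N$ there is also the branch $M=\smat2N02$ of multiplicity $1$.
So $R\cdot D=7,6,5$ for $N=9,10,11$, and $R\cdot D\le10$ for all $N$.

\emph{Case $v=(2,2)$.}
We may assume that $M=1$ is one of the branches and write
$\phi=\lambda+\frac N2h$. The only other candidate is $M=U^{N/2}$.

If $k=1$, then $q=1+N/2$, so $4\mid N$ and $\tr h$ is odd. The neighbors of $v$ are
$(1,q)$ and $(q,1)$, so $b=1+N/4\ge3$. Translation by $(1,q)$ identifies the two
candidates, and $R\cdot D=1$.

If $k=2$, then $b=N/2$ and there are two branches. Replacing $\phi$ by
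$U^{-N/2}\phi$ changes $\tr h$ by $N/2$ modulo $2$. So $R\cdot D=3$ if
$N\equiv2\bmod4$, and $R\cdot D\in\{2,4\}$ if $4\mid N$. A curve of type (B) and
multiplicity $2$ also has a cusp with width vector $(1,1)$, so it occurs only for
$N\ge9$. Thus $R\cdot D=2,3,4$ implies $N\ge8,10,12$, respectively.

\emph{Case $v=(d,d)$, $d=3,4$.}
The branch is the cusp $0$ of a curve of type (C). We may therefore take
$\phi=\lambda\smat{1}{0}{\varsigma m}{1}$ with $\varsigma=\pm1$ and $m=N/d\ge3$.
Then $b=m$. The candidates are $M=U^{jm}$ with $j$ modulo $d$, and
\begin{align}
U^{-jm}\phi=\lambda(1+mh_j),\qquad
h_j=\begin{pmatrix}-\varsigma jm&-j\\ \varsigma&0\end{pmatrix}.
\end{align}
For a curve of type (C), the discriminant $j^2m^2-4\varsigma j$ of $h_j$ must be
divisible by $3$ if $d=3$, and by $16$ if $d=4$. In both cases at most two classes
$j$ qualify, and only $j=0$ does if $m=3$. Hence $R\cdot D\le m-2$.
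\end{proof}

\subsection{Minimality and plurigenera}

Putting the pieces together gives Theorem~\ref{thm:main}.

\begin{thm}\label{thm:minimal}
For every admissible pair $(N,r)$, the surface $Z^\circ$ is the minimal model of
$Z_{N,r}$.
\end{thm}

\begin{proof}
We first treat $(N,r)=(10,1)$. The curve $X(10)$ has genus $13$, and the group
acting on $X(10)\times X(10)$ has order $360$ and isolated fixed points. So
$K_Z^2=8\cdot12^2/360=16/5$. The centralizer in $\SL_2(\bbZ/10)$ of an elliptic
element of order $6$ has $18$ elements, so there are $18/6=3$ interior points of
type $\frac13(1,1)$. The points $(\infty,\infty,\phi)$ with $m>2$ have
$(m,q)=(10,1),(10,9),(5,1),(5,4)$, each occurring once. A point of type
$\frac1m(1,1)$ lowers the self-intersection of the canonical class by $(m-2)^2/m$,
and all other singularities are rational double points. Hence
\begin{align}
K^2=\tfrac{16}5-3\cdot\tfrac13-\tfrac{32}5-\tfrac95=-6 .
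\end{align}
There are three triangle curves. They have $M=1$ and $\phi\equiv1\bmod5$, and
$\phi\bmod2$ has order $1$, $2$ or $3$. So $\pi$ contracts $3+2+1$ curves, and
$K_{Z^\circ}^2=0$. The Kodaira dimension is one by Theorem~\ref{thm:KS}, so
$Z^\circ$ is minimal.

For any other pair, suppose that $Z^\circ$ contains a $(-1)$-curve, and let
$T\subset\tZ$ be its strict transform. Then $T$ has genus zero, $P\cdot T=-1$, and
every pluricanonical form vanishes along $T$. The curve $T$ is not a triangle
curve. By Lemma~\ref{lem:boundary} it is neither a boundary curve nor a resolution
curve.

If $(N,r)$ is basic, Lemma~\ref{lem:vector} and Proposition~\ref{prop:restrict}
show that $T$ is modular. They also show that $T$ is small, or else the pair is
special and $2n\le N_T^2$. Propositions~\ref{prop:small} and~\ref{prop:special}
give $P\cdot T\ge0$, a contradiction. The theorem thus holds for all basic pairs.

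If $(N,r)$ is not basic, choose $N'\mid N$ with $(N',r)$ basic, and let $T'$ be the
image of $T$ in $\tZ_{N',r}$. The map $Z_{N,r}\to Z_{N',r}$ is \'etale at a general
point of $T$, and pluricanonical forms pull back to pluricanonical forms. Hence all
pluricanonical forms on $\tZ_{N',r}$ vanish along $T'$. Some multiple of the
canonical class of the minimal surface $Z^\circ_{N',r}$ has no base points
\cite{BHPV}. So $T'$ is contracted in $Z^\circ_{N',r}$, which means that it is a
triangle curve. Then $T$ is a modular curve of the same degree with
$N_T\ge N_{T'}$. It is therefore small, and Proposition~\ref{prop:small} again
gives a contradiction.
\end{proof}

Let $\rho(a)$ be the number of classes $\lambda\in(\bbZ/N)^\times/\{\pm1\}$ with
$\lambda^2\equiv a$. It is zero if $a$ is not a unit. Let $[d\mid N]$ be $1$ if $d$
divides $N$ and $0$ otherwise.

\begin{cor}\label{cor:count}
The minimal model of a non-rational $Z_{N,r}$ has $K_{Z^\circ}^2=K^2+\beta$, where
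\begin{align}
\begin{aligned}
\beta={}&3\rho(r)+2\rho(2r)+\rho(3r)+\rho(4r)\\
&+[3\mid N]\,2\rho(r)+[2\mid N]\bigl(3\rho(r)+\rho(r+N/2)\bigr).
\end{aligned}
\end{align}
If $Z_{N,r}$ is of general type, then for all $j\ge2$
\begin{align}
h^0(\tZ,jK)=\chi(\mathcal O_{\tZ})+\binom j2(K^2+\beta).
\end{align}
\end{cor}

\begin{proof}
We count the components of $R$. A curve of type (A) and degree $n$ is given by
$\phi=\pm\lambda M$ with $\lambda^2n\equiv r$, so there are $\rho(nr)$ of them.
This accounts for the first four terms.

There are $\rho(r)$ curves $D_{(1,1)}$. For $d=2,3,4$ dividing $N$, each of them
carries $1,2,2$ branches of degree one with $N/N_F=d$, by the proof of
Lemma~\ref{lem:boundary}. By Table~\ref{tab:triangle}, the number of curves of type
(B) or (C) with group $\Gamma_0(d)$ is therefore $\rho(r),2\rho(r),\rho(r)$.
They contribute $2\rho(r),2\rho(r),\rho(r)$ components.

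It remains to count the curves of type (B) with $\tr h$ odd. If $N\equiv2\bmod4$,
then $\phi$ has order $3$ modulo $2$ and is scalar modulo $N/2$, which gives
$\rho(r)$ curves. In this case $\rho(r+N/2)=0$. If $4\mid N$, then
$\lambda^2\equiv r+N/2$. The curve is determined by $\pm\lambda\bmod N/2$ and
$\det h\bmod2$, which gives $\rho(r+N/2)$ curves.

The last assertion is the plurigenus formula for minimal surfaces of general type
\cite{BHPV}.
\end{proof}

\begin{rem}
Closed formulas for $K^2$ and the geometric genus of the regular surface $\tZ$ are
given in \cite[Theorem 2]{KS}, so the plurigenera are completely explicit.
The K3 surface $\tZ_{12,1}$ provides a test of the list of triangle curves.
A computation like the one for $(10,1)$ gives $K^2=-16$, and the corollary gives
$\beta=6+4+6=16$. Two of these sixteen curves are of type (C) with $d=4$.
\end{rem}

\appendix
\section{Special functions}\label{app:funct}

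With $q=\ee(\tau)$ and $\zeta=\ee(z)$, we use
\begin{align}
\begin{aligned}
\eta(\tau)&=q^{1/24}\prod_{n\ge1}(1-q^n),\\
\vartheta(\tau,z)&=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})
\prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}).
\end{aligned}
\end{align}
The function $\vartheta$ vanishes exactly for $z\in\bbZ+\bbZ\tau$.

A holomorphic Jacobi form $\Theta$ of weight $2$ and even lattice index $L$ has an
expansion $\sum c(h,l)\,\ee(h\tau+(l,\fz))$ over $h\in\bbZ$ and $l\in L^\vee$ with
$Q(l)\le h$. The coefficient $c(h,l)$ depends only on $h-Q(l)$ and on $l\bmod L$.
The coefficient of $\ee(h\tau+(l,\fz))$ in $\Theta|T_-(j)$ is
\begin{align}\label{eq:hecke}
\sum_{a}a\,c\Bigl(\frac{hj}{a^2},\frac la\Bigr),
\end{align}
where $a$ runs over the positive common divisors of $h$ and $j$ with
$l/a\in L^\vee$ \cite[Section 3]{GW}.

\begin{thebibliography}{99}

\bibitem{HV}
F.~Hirzebruch and A.~Van de Ven,
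``Hilbert modular surfaces and the classification of algebraic surfaces,''
Invent. Math. \textbf{23} (1974), 1--29.

\bibitem{HZ}
F.~Hirzebruch and D.~Zagier,
``Classification of Hilbert modular surfaces,''
in \emph{Complex Analysis and Algebraic Geometry}, Iwanami Shoten (1977), 43--77.

\bibitem{Hermann}
C.~F.~Hermann,
``Modulfl\"achen quadratischer Diskriminante,''
Manuscripta Math. \textbf{72} (1991), 95--110.

\bibitem{KS}
E.~Kani and W.~Schanz,
``Modular diagonal quotient surfaces,''
Math. Z. \textbf{227} (1998), 337--366.

\bibitem{Kani}
E.~Kani,
``Diagonal quotient surfaces and a question of Mazur,'' lecture notes.

\bibitem{BT}
B.~Bakker and J.~Tsimerman,
``$p$-torsion monodromy representations of elliptic curves over geometric function
fields,'' Ann. of Math. \textbf{184} (2016), 709--744.

\bibitem{Frengley}
S.~Frengley,
``On the geometry of the Humbert surface of square discriminant,''
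arXiv:2408.09830.

\bibitem{vdG}
G.~van der Geer, \emph{Hilbert Modular Surfaces}, Springer (1988).

\bibitem{Borcherds}
R.~E.~Borcherds,
``Automorphic forms with singularities on Grassmannians,''
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Scheithauer}
N.~R.~Scheithauer,
``On the classification of automorphic products and generalized Kac--Moody
algebras,'' Invent. Math. \textbf{164} (2006), 641--678.

\bibitem{DW}
M.~Dittmann and H.~Wang,
``Theta blocks related to root systems,''
Math. Ann. \textbf{384} (2022) [arXiv:2006.12967].

\bibitem{GW}
V.~Gritsenko and H.~Wang,
``Theta block conjecture for paramodular forms of weight 2,''
Proc. Amer. Math. Soc. \textbf{148} (2020) [arXiv:1812.08698].

\bibitem{GSZ}
V.~Gritsenko, N.-P.~Skoruppa and D.~Zagier,
``Theta blocks,'' arXiv:1907.00188.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer (2004).

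\end{thebibliography}

\end{document}
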